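\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\simil}{sim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\setlist[enumerate]{noitemsep,label={\rm(\roman*)}}

\title{Sharp asymptotics for the hypergraph P\'osa--Seymour problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
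\maketitle

\begin{abstract}
We prove that, for every even $k\ge4$, the minimum codegree threshold for a $k$-graph to contain the $(t-k+1)$-th power of a tight Hamilton cycle is
\[
1-\big((k-2)(k-1)!+o(1)\big)\frac{\log t}{t^{k-1}}\qquad\text{as }t\to\infty .
\]
For minimum positive codegree the same formula holds for every $k\ge3$. The threshold is governed by connectivity: slightly below it, there are $k$-graphs in which no such power of a path covers more than a $t^{-(k-2)}$ proportion of the vertices.
\end{abstract}

\section{Introduction}

Dirac's theorem gives the best-possible minimum degree condition for a graph to be Hamiltonian, and much of extremal graph theory seeks similar conditions for denser spanning structures. P\'osa (for $t=3$) and Seymour conjectured that every graph on $n$ vertices with minimum degree at least $(1-1/t)n$ contains the $(t-1)$-th power of a Hamilton cycle. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved this for large~$n$. The same degree is needed for a perfect $K_t$-tiling, as in the Hajnal--Szemer\'edi theorem~\cite{HS}. So in graphs it costs nothing to insist that the cliques are linked together.

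We study the corresponding problem for $k$-graphs ($k$-uniform hypergraphs). For $t\ge k$, a \emph{$K_t$-path} in a $k$-graph $H$ is a sequence of distinct vertices in which any $t$ consecutive vertices induce a complete $k$-graph. A \emph{$K_t$-cycle} is a cyclic sequence with the same property, so a Hamilton $K_t$-cycle is the $(t-k+1)$-th power of a tight Hamilton cycle. The \emph{minimum codegree} $\delta_{k-1}(H)$ is the smallest number of edges containing a set of $k-1$ vertices. The \emph{minimum positive codegree} $\delta^+_{k-1}(H)$ is the same minimum taken over the sets that lie in at least one edge.

Let $\delta(k,t)$ be the infimum of those $\delta$ for which every $k$-graph $H$ of sufficiently large order $n$ with $\delta_{k-1}(H)\ge\delta n$ has a Hamilton $K_t$-cycle. Define $\delta^+(k,t)$ likewise, for $k$-graphs with no isolated vertices and $\delta^+_{k-1}(H)\ge\delta n$. Clearly $\delta(k,t)\le\delta^+(k,t)$. Writing $\log$ for the natural logarithm, set
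\[
\eps_{k,t}:=(k-2)(k-1)!\,\frac{\log t}{t^{k-1}}.
\]
Our main result gives the sharp asymptotics of these thresholds.

\begin{theorem}\label{thm:main}
Fix $k\ge3$ and let $t\to\infty$.
\begin{enumerate}
\item We have $1-\delta^+(k,t)=(1+o(1))\eps_{k,t}$.
\item If $k$ is even, then $1-\delta(k,t)=(1+o(1))\eps_{k,t}$.
\item If $k$ is odd, then $(1+o(1))\eps_{k,t}\le 1-\delta(k,t)\le(k+o(1))\eps_{k,t}$.
\end{enumerate}
\end{theorem}

For example, $\delta^+(3,t)=1-(2+o(1))\log t/t^2$ and $\delta(4,t)=1-(12+o(1))\log t/t^3$.

R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} showed that $\delta(k,k)=1/2$, and Mycroft and Z\'arate-Guer\'en~\cite{MZ} determined $\delta^+(k,k)$. Bedenknecht and Reiher~\cite{BR} proved that $\delta(3,4)\le4/5$. Bandyopadhyay, Lo and Mycroft~\cite{BLM} lowered this to $7/9$, and they singled out tight connectivity as the main obstacle to progress on such problems. For general $k$ and $t$, Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS} proved that
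\[
1-\delta(k,t)\ge\left(\binom{t-1}{k-1}+\binom{t-2}{k-2}\right)^{-1},
\]
while the work of Lo and Zhao~\cite{LZ} on codegree Tur\'an densities gives $1-\delta(k,t)=O(\log t/t^{k-1})$. These bounds differ by a factor of order $\log t$. For the weaker requirement of a perfect $K^k_t$-tiling, Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} recently reduced the gap to a factor of order $(\log t)^{1/(k-1)}$. Our upper bound on the thresholds, which is the following theorem, also improves on theirs.

\begin{theorem}\label{thm:upper}
Let $k\ge3$ and $1/n\ll1/t\ll\alpha,1/k$. Every $k$-graph $H$ on $n$ vertices with no isolated vertices and with $\delta^+_{k-1}(H)\ge(1-(1-\alpha)\eps_{k,t})n$ contains a Hamilton $K_t$-cycle.
\end{theorem}

The notation $\ll$ is explained in Section~\ref{sec:prelim}. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:upper} and the next proposition, which we prove in Section~\ref{sec:extremal}.

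\begin{proposition}\label{prop:lower}
Let $k\ge3$ and $1/n\ll1/t\ll\alpha,1/k$.
\begin{enumerate}
\item Some $k$-graph $H_1$ on $n$ vertices, with no isolated vertices and $\delta^+_{k-1}(H_1)\ge(1-(1+\alpha)\eps_{k,t})n$, has no $K_t$-path on more than $n/t^{k-2}$ vertices.
\item If $k$ is even, then some $k$-graph $H_2$ on $n$ vertices with $\delta_{k-1}(H_2)\ge(1-(1+\alpha)\eps_{k,t})n$ has no $K_t$-path on more than $n/t^{k-2}$ vertices.
\item If $k$ is odd, then some $k$-graph $H_3$ on $n$ vertices with $\delta_{k-1}(H_3)\ge(1-(1+\alpha)k\eps_{k,t})n$ has a vertex that lies in no copy of $K^k_t$.
\end{enumerate}
\end{proposition}

The obstruction in the first two parts is \emph{shattering}: above a certain size, the independent sets of a sparse random hypergraph are too scattered for one to travel far among them in small steps. Results on independent sets in general sparse hypergraphs, such as~\cite{DMV,YZ}, stop at this size, although random hypergraphs have larger independent sets. For powers of cycles, Theorem~\ref{thm:main} shows that the shattering point is the true threshold.

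We do not determine the constant for $\delta(k,t)$ when $k$ is odd. The construction of $H_3$ shows that raising the constant $1$ in Theorem~\ref{thm:main}(iii) would give independent sets beyond the shattering point in all hypergraphs of suitably small codegree. It is also open whether powers of Hamilton cycles and perfect clique tilings have the same threshold (see~\cite{DHLP}). Our results suggest that they do not.

\begin{conjecture}
For every even $k\ge4$ and all sufficiently large $t$, the minimum codegree threshold for a perfect $K^k_t$-tiling is strictly smaller than $\delta(k,t)$.
\end{conjecture}

\subsection{Key ideas and definitions}

A \emph{face} of a $k$-graph $H$ is a subset of an edge. We call a $k$-graph $H$ on $n$ vertices \emph{$\eps$-dense} if it has no isolated vertices and $\delta^+_{k-1}(H)\ge(1-\eps)n$. Let $\T_t(H)$ be the $t$-graph on $V(H)$ whose edges are the vertex sets of the copies of $K^k_t$ in $H$. A $t$-graph is \emph{tightly connected} if any two of its edges are joined by a sequence of edges in which consecutive members share $t-1$ vertices. The \emph{tight components} of a $t$-graph are its maximal tightly connected sets of edges. A \emph{perfect fractional matching} is a non-negative weighting of the edges under which the edges at each vertex have total weight~$1$.

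We use a theorem of Lang and Sanhueza-Matamala~\cite{LS} which reduces Hamiltonicity to the choice of a suitable tight component. A family $\cP$ of $s$-vertex $t$-graphs \emph{admits a Hamilton framework} if each $G\in\cP$ can be assigned a spanning subgraph $F_G$ such that
\begin{enumerate}[label={\rm(F\arabic*)}]
\item $F_G$ is a tight component of $G$,
\item $F_G$ has a perfect fractional matching,
\item $F_G$ contains a homomorphic image of a tight cycle whose order is $1$ modulo $t$, and
\item $F_G\cup F_{G'}$ is tightly connected whenever $G,G'\in\cP$ arise from the same $(s+1)$-vertex $t$-graph by deleting different vertices.
\end{enumerate}
The following is their General Hypergraph Bandwidth Theorem with clusters of size one.

\begin{theorem}[{\cite[Section 3]{LS}}]\label{thm:LS}
For all $k$, $t$ and $s$ there exists $n_0$ with the following property. Let $\cP$ be a family of $s$-vertex $t$-graphs that admits a Hamilton framework, and let $H$ be a $k$-graph on $n\ge n_0$ vertices. Suppose that every set of $2t$ vertices lies in at least $(1-1/s^2)\binom{n-2t}{s-2t}$ sets $S$ of size $s$ with $\T_t(H)[S]\in\cP$. Then $H$ contains a Hamilton $K_t$-cycle.
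\end{theorem}

The arguments in~\cite{BLM,BR,PSS} show that the whole of $\T_t(H)$ is tightly connected. Our degree condition is too weak for that, as it allows $\T_t(H)$ to have an edge which forms a component by itself. Our main task is to pick out the right component.

\begin{lemma}[Component Lemma]\label{lem:component}
Let $k\ge3$ and $1/n\ll1/t\ll\alpha,1/k$ with $\alpha<1$, and set $\eps:=(1-\alpha)\eps_{k,t}$. Each $\eps$-dense $k$-graph $H$ on $n$ vertices can be assigned a tight component $F(H)$ of $\T_t(H)$ so that the following hold.
\begin{enumerate}
\item $F(H)$ contains all $t$-subsets of some set of $t+1$ vertices.
\item $F(H)$, regarded as a $t$-graph on $V(H)$, has a perfect fractional matching.
\item Let $H$ and $H'$ be $\eps$-dense $k$-graphs on $n$ vertices, and let $V_0:=V(H)\cap V(H')$. If $|V_0|\ge n-1$ and $\T_t(H)[V_0]=\T_t(H')[V_0]$, then $H$ and $H'$ have the same faces within $V_0$, and $F(H)$ and $F(H')$ share an edge.
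\end{enumerate}
\end{lemma}

To find $F(H)$ we generate a random clique of $H$, slightly larger than $t$, in a bounded number of layers. We then link two \emph{independent} such cliques by a chain of cliques, replacing one layer at a time. The replacements follow the order of the Tower of Hanoi. This ensures that each layer has to be compatible with hardly more vertices than in a single clique, which is why the leading constant is not lost. It follows that one component receives most of the probability, and this is $F(H)$. We analyse the process in Section~\ref{sec:process}, define $F(H)$ in Section~\ref{sec:connect} and complete the proof of Lemma~\ref{lem:component} in Section~\ref{sec:extension}.

Several ingredients come from earlier work. Our selection rule is a version of the ordered weight process of Martinsson and Steiner~\cite{MS}. Hypergraph versions appear in~\cite{DLMVY,YZ}, and a capped version in~\cite{PQX}. The need to control pairs of vertices with similar links goes back to Bennett and Bohman~\cite{BB}. Connecting cliques level by level is reminiscent of the inductive connecting lemmas in~\cite{KSS,PSS}. For fractional matchings we use the ordering argument of Keevash and Mycroft~\cite{KM} and, as in~\cite{DHLP}, treat the vertices of lowest weight separately.

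\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\alpha<1$. Let $1/n\ll1/s\ll1/t$, $\eps':=(1-\alpha)\eps_{k,t}$ and $\eps:=(1-\alpha/2)\eps_{k,t}$. Let $\cP$ consist of the $t$-graphs $\T_t(H')$ where $H'$ is an $\eps$-dense $k$-graph on $s$ vertices. Apply Lemma~\ref{lem:component} with $s$ and $\alpha/2$ in place of $n$ and $\alpha$. By part~(iii), each $G\in\cP$ comes from a unique $H'$, so we may set $F_G:=F(H')$. Then (ii) gives (F1) and (F2), (i) gives (F3), and (iii) gives (F4).

Fix $2t$ vertices of $H$ and form $S$ by adding a uniformly random sequence of $s-2t$ further distinct vertices. Fix at most $k-1$ positions in $S$ and condition on the set $T$ of vertices in these positions. If $T$ is a face of $H$, then at least $(1-\eps')n$ vertices extend it to a larger face (see Fact~\ref{fact:dense}). By Lemma~\ref{lem:chernoff}, at least $(1-\eps)s$ of them lie in $S$, except with probability $e^{-cs}$, where $c>0$ does not depend on $s$ or $n$. So with probability at least $1-s^ke^{-cs}\ge1-1/s^2$ this holds for every face $T\subseteq S$ with $|T|\le k-1$. In that case each vertex of $S$ extends step by step to an edge within $S$, and $H[S]$ is $\eps$-dense. Hence $\T_t(H)[S]=\T_t(H[S])\in\cP$, and Theorem~\ref{thm:LS} applies.
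\end{proof}

\section{Preliminary results and notation}\label{sec:prelim}

A statement made under the assumption $a\ll b$ holds whenever $a>0$ is sufficiently small in terms of $b$. Longer hierarchies are read from right to left. We write $[m]:=\{1,\dots,m\}$. Asymptotic notation refers to $t\to\infty$. Implicit constants may depend on the parameters to the right of $1/t$ in the hierarchy, but never on $n$ or $H$.

An \emph{obstacle} of a $k$-graph $H$ is a set of at most $k$ vertices which is not a face, but all of whose proper subsets are faces. If $H$ has no isolated vertices, then every obstacle has at least two vertices. A \emph{clique} is a set of vertices containing no obstacle. For sets of at least $k$ vertices this is the usual notion.

\begin{fact}\label{fact:dense}
Let $H$ be an $\eps$-dense $k$-graph on $n$ vertices and let $T\subseteq V(H)$. If $T$ is a face with $|T|\le k-1$, then $T\cup\{v\}$ is a face for at least $(1-\eps)n$ vertices $v\notin T$. For every $T$, the set $T\cup\{v\}$ is an obstacle for at most $\eps n$ vertices $v\notin T$.
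\end{fact}

\begin{proof}
For the first statement, extend $T$ to a face of size $k-1$ and take the neighbours of that face. The second follows, since $T\cup\{v\}$ can only be an obstacle if $T$ is a face with $|T|\le k-1$.
\end{proof}

\subsection{Extremal constructions}\label{sec:extremal}

Like Lo and Zhao~\cite{LZ}, we blow up the complement of a sparse hypergraph. The role of parity resembles that in Sidorenko's constructions~\cite{Sid}. The first moment calculation in Claim~\ref{clm:ladder} is of the multi-overlap type introduced by Rahman and Vir\'ag~\cite{RV}, following Gamarnik and Sudan~\cite{GS}. It is closest to the form used by Wein~\cite{Wein} and, for hypergraphs, by Dhawan and Wang~\cite{DW}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume that $\alpha\le1$. Let $1/t\ll1/J\ll\beta\ll\alpha,1/k$, and set $m:=\lceil t^{k-1}\log t\rceil$ and $h:=\lceil\beta t\rceil$. Let $\kappa:=1$ for parts (i) and (ii), and $\kappa:=k$ for part~(iii). Let $R$ be the random $k$-graph on $[m]$ in which each edge appears independently with probability $q:=(1+\alpha/2)\kappa\eps_{k,t}$. Since $qm=\Theta(\log^2t)$, Lemma~\ref{lem:chernoff} shows that with probability $1-o(1)$ every $(k-1)$-set lies in at most $(1+\alpha/8)qm$ edges.

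A \emph{ladder} is a sequence $I_0,\dots,I_J$ of independent sets of $R$, each of size between $t-k$ and $t$, such that $|I_j\setminus(I_0\cup\dots\cup I_{j-1})|=h$ for every $j\in[J]$.

\begin{claim}\label{clm:ladder}
With probability $1-o(1)$, the $k$-graph $R$ has no ladder and, if $\kappa=k$, no independent set of size $t-k$.
\end{claim}

\begin{proof}[Proof of claim]
There are at most $(m+1)^t$ choices for $I_0$. Given the earlier sets, the number of choices for $I_j$ is at most
\[
2^{Jt}\binom mh\le\exp\big((1+o(1))(k-2)h\log t\big).
\]
At least $h\binom{t-k-h}{k-1}$ of the $k$-subsets of $I_j$ lie in no earlier set. The probability that none of them is an edge is at most
\[
\exp\left(-qh\binom{t-k-h}{k-1}\right)\le\exp\big(-(1+\alpha/4)(k-2)h\log t\big),
\]
and these events are independent for different $j$. So the expected number of ladders is at most
\[
\exp\Big(\big(k-1-J\alpha\beta(k-2)/4+o(1)\big)t\log t\Big)=o(1).
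\]
If $\kappa=k$, then the expected number of independent sets of size $t-k$ is at most
\[
\binom m{t-k}\exp\left(-q\binom{t-k}k\right)\le\exp\big(-(\alpha/2-o(1))(k-2)t\log t\big)=o(1).\qedhere
\]
\end{proof}

Fix $R$ with these properties. Give each of $n$ vertices a \emph{type} in $[m]$, using the types as equally as possible.
\begin{itemize}
\item The edges of $H_1$ are the $k$-sets whose types are distinct and do not form an edge of $R$.
\item To obtain $H_2$, add to $H_1$ every $k$-set in which some type is repeated and some type occurs exactly once.
\item To obtain $H_3$, construct $H_2$ on $n-1$ vertices and add a new vertex $z$. Add the edge $T\cup\{z\}$ for every $(k-1)$-set $T$ of the other vertices in which some type occurs exactly once.
\end{itemize}
Let $T$ be a set of $k-1$ vertices, with distinct types in the case of $H_1$. A vertex extends $T$ to an edge unless it is $z$, or its type occurs in $T$, or its type forms an edge of $R$ with the types of $T$. So $T$ has degree at least
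\[
n-1-\big((1+\alpha/8)qm+k\big)\lceil n/m\rceil\ge\big(1-(1+\alpha)\kappa\eps_{k,t}\big)n .
\]
This gives the three degree conditions, and shows that $H_1$ has no isolated vertices.

The types occurring in a clique of size $t$ form an independent set of $R$. In $H_1$ there are $t$ of them. If $k$ is even, then a clique of $H_2$ cannot contain $k/2$ disjoint pairs of vertices of equal type, since the union of these pairs is not an edge. So it has at least $t-k$ types. If $k$ is odd, then a clique of $H_3$ containing $z$ cannot contain $(k-1)/2$ such pairs. So if it had size $t$ it would have at least $t-k$ types, contrary to Claim~\ref{clm:ladder}. This proves~(iii).

For (i) and (ii), suppose that there is a $K_t$-path on $\ell>n/t^{k-2}$ vertices. Call a set of $t$ consecutive vertices a \emph{window}, and let $I_0$ be the set of types of the first window. Suppose that $I_0,\dots,I_{j-1}$ have been chosen for some $j\in[J]$, and let $U$ be their union. At most $Jt\lceil n/m\rceil<\ell/4$ vertices have a type in $U$. The path has at least $\ell/(2t)$ disjoint windows, so some window contains fewer than $t/2$ such vertices. This window has at least $t/2-k\ge h$ types outside $U$, whereas the first window has none. Moving a window by one step changes this number by at most one. So some window has exactly $h$ types outside $U$, and we let $I_j$ be its set of types. In this way we obtain a ladder, a contradiction.
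\end{proof}

\subsection{Standard tools}

Besides Markov's inequality and optional stopping for bounded stopping times, we use the following two results.

\begin{lemma}[{Chernoff's inequality, see~\cite[Corollary 2.3 and Theorem 2.10]{JLR}}]\label{lem:chernoff}
If $X$ is binomial or hypergeometric and $0<\gamma\le3/2$, then $\Prb(|X-\E X|\ge\gamma\E X)\le2\exp(-\gamma^2\E X/3)$.
\end{lemma}

\begin{lemma}[Farkas' lemma]\label{lem:farkas}
If a $t$-graph $F$ has no perfect fractional matching, then some $g\colon V(F)\to\mathbb R$ satisfies $\sum_{v\in V(F)}g(v)<0$ and $\sum_{v\in e}g(v)\ge0$ for every edge $e$.
\end{lemma}

\section{Random Cliques}\label{sec:process}

For the rest of the paper let $k\ge3$ and $1/n\ll1/t\ll1/J\ll\alpha,1/k$ with $\alpha<1$. Let $\eps:=(1-\alpha)\eps_{k,t}$ and let $H$ be an $\eps$-dense $k$-graph on $n$ vertices. Set
\begin{gather*}
\zeta:=t^{-\alpha/20},\qquad N:=\lceil\zeta^3t^{k-1}\rceil,\qquad b:=\frac t{J-2},\qquad p:=\frac bN,\qquad M:=\lceil\log^2t\rceil,\\
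\lambda:=(1-\alpha/2)(k-2)\log t,\qquad\lambda^*:=(1-\alpha/3)(k-2)\log t.
\end{gather*}
The value of $\eps_{k,t}$ enters through two inequalities. Since $J$ is large,
\begin{equation}\label{eq:lambda}
\eps\,\frac{((J+1)b)^{k-1}}{(k-1)!}=(1-\alpha)\left(\frac{J+1}{J-2}\right)^{k-1}(k-2)\log t\le\lambda,
\end{equation}
and since $p\le\zeta^{-3}t^{-(k-2)}$,
\begin{equation}\label{eq:cap}
p\exp\left(\frac{\lambda^*}{1-\zeta}\right)\le2\zeta^{-3}t^{-\alpha/3}\le\zeta .
\end{equation}

\subsection{Blocks and frames}

For $j\in[J]$ and $0\le c\le2^{j-1}$, take pairwise disjoint ordered sets $B_{j,c}$ of size $N$. We call $B_{j,c}$ a \emph{block} of \emph{level} $j$, and we call its elements \emph{slots}. Order the slots first by $j$, then by $c$, then within each block. We identify them with $1,\dots,N^*$, where $N^*\le2^{J+1}N$. For $0\le i<2^J$ define the \emph{frame}
\[
W_i:=\bigcup_{j\in[J]}B_{j,c(i,j)},\qquad\text{where }c(i,j):=\left\lfloor\frac i{2^{J-j+1}}+\frac12\right\rfloor .
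\]
The \emph{end frames} are $W_0=\bigcup_jB_{j,0}$ and $W_{2^J-1}=\bigcup_jB_{j,2^{j-1}}$; they are disjoint. A set of at least $2$ and at most $k$ slots is \emph{relevant} if it is contained in a frame.

\begin{fact}\label{fact:frames}
The following statements hold.
\begin{enumerate}
\item Consecutive frames have $J-1$ blocks in common.
\item For each slot $x$, the relevant sets with last slot $x$ together cover at most $(J+1)N$ slots.
\item A relevant set whose last slot lies in an end frame is contained in that end frame.
\end{enumerate}
\end{fact}

\begin{proof}
The block of level $j$ changes between $W_{i-1}$ and $W_i$ exactly when $i$ is an odd multiple of $2^{J-j}$. This gives~(i). The block $B_{j,c}$ lies in the frames $W_i$ with $(2c-1)2^{J-j}\le i<(2c+1)2^{J-j}$. Within this range, a block of level below $j$ can change only at $i=c2^{J-j+1}$. So $B_{j,c}$ shares a frame with at most $j$ blocks of lower level, and with no other block of level $j$. This gives~(ii). If $c\in\{0,2^{j-1}\}$ then $c2^{J-j+1}\in\{0,2^J\}$, so no such change occurs, which gives~(iii).
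\end{proof}

\subsection{The selection process}

For vertices $a,a'$ of $H$, let $\simil(a,a')$ be the probability that $\{a,u_1,\dots,u_{k-1}\}$ and $\{a',u_1,\dots,u_{k-1}\}$ are both obstacles of size $k$, where $u_1,\dots,u_{k-1}$ are independent uniformly random vertices. By Fact~\ref{fact:dense}, the average of $\simil(a,a')$ over $V(H)^2$ is at most $\eps^2$.

Make the following choices uniformly and independently at random. For each slot $x$ choose a vertex $\phi(x)\in V(H)$ and a number $\chi_x\in[0,1]$. For each pair $xy$ of distinct slots choose a number $\theta_{xy}\in[0,\zeta\eps]$. A set $e$ of slots is \emph{bad} if $\phi(e)$ is an obstacle of size $|e|$. By Fact~\ref{fact:dense},
\begin{equation}\label{eq:bad}
\Prb\big(e\text{ is bad}\bigm|(\phi(y))_{y\ne x}\big)\le\eps\qquad\text{for every }x\in e.
\end{equation}

Two slots $x,y$ \emph{clash} if $\simil(\phi(x),\phi(y))>\theta_{xy}$. This has probability at most $\eps/\zeta$. We \emph{discard} a slot of an end frame if it clashes with a slot of the same end frame. We discard any other slot if it clashes with any slot at all. So for each slot $x$,
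\begin{equation}\label{eq:discard}
\Prb(x\text{ is discarded})\le N^*\eps/\zeta=O(\zeta^2\log t)\le\zeta .
\end{equation}

Give each discarded slot $x$ the weight $w_0(x):=0$, and each other slot the weight $w_0(x):=p$. For $v=1,\dots,N^*$ in turn, do the following.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Let $\pi_v:=\min\{w_{v-1}(v),\zeta\}$, and \emph{select} $v$ if $\chi_v<\pi_v$. Let $\xi_v$ be the indicator of this event.
\item Say that $v$ \emph{threatens} an undiscarded slot $x>v$, and write $v\to x$, if some relevant bad set has $v$ and $x$ as its last two slots and all of its other slots have been selected. Set
\[
w_v(x):=w_{v-1}(x)\,\frac{1-\xi_v}{1-\pi_v}\quad\text{if }v\to x,\qquad w_v(x):=w_{v-1}(x)\quad\text{otherwise.}
\]
\end{enumerate}
We regard $\phi$ and $\theta$ as revealed at the start, and $\chi_v$ as revealed at step $v$. Both $\pi_v$ and the set of slots threatened by $v$ are then known before step $v$. So $(w_i(x))_{i\ge0}$ is a martingale for each $x$.

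Let $I$ be the set of selected slots. If all slots of a relevant bad set other than the last are selected, then the last receives weight $0$. So $I$ contains no relevant bad set, and \emph{$\phi(I\cap W)$ is a clique for every frame $W$}.

\subsection{The weights stay small}

For distinct slots $x,y$ define
\[
\Lambda_x(i):=\sum_{v\le i}\pi_v\one[v\to x]\qquad\text{and}\qquad C_{xy}(i):=\sum_{v\le i}\pi_v\one[v\to x]\one[v\to y].
\]
The first quantity controls the growth of the weight of $x$, and the second controls the correlation between the weights of $x$ and $y$. Let $\tau$ be the least $i$ such that $C_{xy}(i)>\sqrt\zeta$ for some pair $xy$, with $\tau:=N^*$ if there is no such $i$. Then $\tau$ is a stopping time, and $C_{xy}(\tau)\le\sqrt\zeta+\zeta\le2\sqrt\zeta$ for all pairs. Up to time $\tau$, small sets of slots are selected hardly more often than if the selections were independent.

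\begin{lemma}\label{lem:product}
Let $S$ be a non-empty set of at most $2kM$ slots, partitioned into $S_1$ and $S_2$. Then
\[
\E\Big[\one[\max S\le\tau]\prod_{u\in S_1}\xi_u\prod_{u\in S_2}\pi_u\Bigm|\phi\Big]\le(1+\zeta^{1/3})p^{|S|}.
\]
\end{lemma}

\begin{proof}
Condition on $\phi$ and $\theta$, and set
\[
Z_i:=\prod_{u\in S_1,\,u\le i}\xi_u\prod_{u\in S_2,\,u\le i}\pi_u\prod_{u\in S,\,u>i}w_i(u)\qquad\text{and}\qquad D_i:=\sum_{xy\in\binom S2}C_{xy}(i).
\]
Consider step $v$. Let $h$ be the number of slots of $S$ threatened by $v$, so $D_v-D_{v-1}=\binom h2\pi_v$.

Suppose first that $h=0$. Then the only possible change to the product is that the factor $w_{v-1}(v)$ is replaced by $\xi_v$ or $\pi_v$. Each of these has conditional mean $\pi_v\le w_{v-1}(v)$. Now suppose that $h\ge1$. If $v\in S_1$ then $Z_v=0$. Otherwise $Z_v\le Z_{v-1}(1-\xi_v)(1-\pi_v)^{-h}$, whose conditional mean is
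\[
Z_{v-1}(1-\pi_v)^{-(h-1)}\le Z_{v-1}\exp\left(2\binom h2\pi_v\right).
\]
Hence $Z_ie^{-2D_i}$ is a supermartingale. As $Z_0\le p^{|S|}$ and $D_\tau\le|S|^2\sqrt\zeta$, optional stopping gives
\[
\E Z_\tau\le p^{|S|}\exp\big(8k^2M^2\sqrt\zeta\big)\le(1+\zeta^{1/3})p^{|S|}.
\]
When $\max S\le\tau$, the product in the statement equals $Z_\tau$.
\end{proof}

Let $\cE$ be the event that $\Lambda_x(\tau)\le\lambda^*$ for all $x$ and $C_{xy}(\tau)\le\sqrt\zeta$ for all pairs $xy$. On $\cE$ we have $\tau=N^*$. Since $w_i(x)\le p\exp(\Lambda_x(i)/(1-\zeta))$, it follows from~\eqref{eq:cap} that on $\cE$ no weight ever exceeds~$\zeta$.

\begin{lemma}\label{lem:good}
We have $\Prb(\cE)\ge1-t^{-5k}$.
\end{lemma}

\begin{proof}
We bound the $M$-th moment of $Y$, where $Y$ is either $\Lambda_x(\tau)$ or $C_{xy}(\tau)$. Condition on $\phi(x)$, and in the second case also on $\phi(y)$.

In the second case we may assume that $\simil(\phi(x),\phi(y))\le\zeta\eps$. Indeed, otherwise $x$ and $y$ clash, so either one of them is discarded or they lie in different end frames. By Fact~\ref{fact:frames}(iii) no slot then threatens both, and $Y=0$.

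A \emph{witness} for $\Lambda_x$ is a relevant set $e$ with last slot $x$, and its \emph{body} is $e\setminus\{x\}$. A witness for $C_{xy}$ is a pair $(e,f)$ of relevant sets with last slots $x$ and $y$ respectively and with the same second-last slot. Its body is $(e\cup f)\setminus\{x,y\}$, which has at most $2k-3$ slots, and it is bad if both $e$ and $f$ are bad. In either case, write $S(\omega)$ for the body of a witness $\omega$ and $v(\omega):=\max S(\omega)$. Then
\[
Y\le\sum_\omega\one[\omega\text{ is bad}]\,\one[v(\omega)\le\tau]\,\pi_{v(\omega)}\prod_{u\in S(\omega)\setminus\{v(\omega)\}}\xi_u .
\]

Expand the $M$-th power of this sum over sequences $\omega_1,\dots,\omega_M$. Call a slot of $S(\omega_i)$ \emph{new} if it lies in no earlier body, and let $j_i$ be the number of new slots. In the $i$-th term we keep the factors $\xi_u$ and $\pi_u$ for which $u$ is new. If $j_i=0$ we bound $\pi_{v(\omega_i)}$ by $\zeta$. All other such factors we bound by $1$. Applying Lemma~\ref{lem:product} to the union of the bodies gives
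\[
\E[Y^M\mid\phi]\le2\sum_{\omega_1,\dots,\omega_M}\prod_{i\in[M]}\one[\omega_i\text{ is bad}]\,p^{j_i}\zeta^{\one[j_i=0]}.
\]
Now reveal $\phi$ on the bodies in order. We will give a deterministic upper bound $\rho_i$ for the conditional probability that $\omega_i$ is bad. It follows that $\E Y^M\le2\sigma^M$, provided that
\[
\sum_{\omega_i}\rho_i\,p^{j_i}\zeta^{\one[j_i=0]}\le\sigma
\]
for every $i$ and all $\omega_1,\dots,\omega_{i-1}$. We split this sum according to $j=j_i$. The earlier bodies cover at most $2kM$ slots, so $O(M^{2k}N^j)$ witnesses have $j$ new slots. Recall also that $Np\le t$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $j=0$, take $\rho_i=1$. These witnesses contribute $O(M^{2k}\zeta)$.
\item If $1\le j\le k-2$, take $\rho_i=\eps$, by~\eqref{eq:bad}. The contribution is $O(M^{2k}t^{k-2}\eps)\le\zeta$.
\item If $Y=\Lambda_x(\tau)$ and $j=k-1$, take $\rho_i=\eps$. By Fact~\ref{fact:frames}(ii) and~\eqref{eq:lambda}, the contribution is at most $\binom{(J+1)N}{k-1}p^{k-1}\eps\le\lambda$.
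\item Suppose that $Y=C_{xy}(\tau)$ and $j\ge k-1$. Let $A$ and $A'$ be the sets of new slots in $e$ and in $f$. Both are non-empty, as otherwise the common slot $v(\omega_i)$ is not new and $j\le k-2$.

If $A\ne A'$, say $A\not\subseteq A'$, reveal $\phi$ first on $A'$ and then on $A\setminus A'$. Two applications of~\eqref{eq:bad} allow $\rho_i=\eps^2$, and the contribution is $O(M^{2k}t^{2k-3}\eps^2)\le\zeta$.

If $A=A'$, then $e\setminus\{x\}=f\setminus\{y\}=A$ and $|A|=k-1$. So $\omega_i$ is bad with conditional probability $\simil(\phi(x),\phi(y))$, and we take $\rho_i=\zeta\eps$. The contribution is $O(t^{k-1}\zeta\eps)=O(\zeta\log t)$.
\end{enumerate}
We may therefore take $\sigma=\lambda+1$ for $\Lambda_x(\tau)$, and $\sigma=\zeta^{3/4}$ for $C_{xy}(\tau)$. By Markov's inequality,
\[
\Prb(\Lambda_x(\tau)>\lambda^*)\le2(1-\alpha/7)^M\qquad\text{and}\qquad\Prb\big(C_{xy}(\tau)>\sqrt\zeta\big)\le2\zeta^{M/4}.
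\]
Both bounds are $\exp(-\Omega(\log^2t))$, and there are only $O(t^{2k})$ slots and pairs of slots.
\end{proof}

\subsection{The selected vertices are evenly distributed}

\begin{lemma}\label{lem:even}
Let $B$ be a block and let $U\subseteq V(H)$. With probability at least $1-\zeta^{1/10}$, at least $(|U|/n-\zeta^{1/10})b$ slots $x\in I\cap B$ have $\phi(x)\in U$.
\end{lemma}

\begin{proof}
Let $X$ be the number of such slots and let $\mu:=|U|/n$. Fix $x\in B$. Stop the martingale $w_i(x)$ when it first exceeds $\zeta$, or at time $x-1$ if that is earlier, and let $w$ be its final value. Then $w\le\zeta/(1-\zeta)\le1$ always, and $w=\pi_x$ on $\cE$. So by~\eqref{eq:discard} and Lemma~\ref{lem:good},
\[
\E\xi_x=\E\pi_x\ge\E w-t^{-5k}\ge(1-\zeta)p-t^{-5k}\ge(1-2\zeta)p.
\]
On the other hand $\E[\xi_x\mid\phi]\le\E[w_{x-1}(x)\mid\phi]\le p$. So the probability that $x\in I$ and $\phi(x)\notin U$ is at most $(1-\mu)p$, and hence $\E X\ge(\mu-2\zeta)b$.

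Applying Lemma~\ref{lem:product} to pairs of slots gives $\E X^2\le b+(1+\zeta^{1/3})\mu^2b^2+N^2t^{-5k}$. Therefore
\[
\E(X-\mu b)^2\le b+1+\zeta^{1/3}b^2+4\zeta b^2\le2\zeta^{1/3}b^2 .
\]
By Markov's inequality, $\Prb(|X-\mu b|>\zeta^{1/10}b)\le2\zeta^{2/15}\le\zeta^{1/10}$.
\end{proof}

\section{Tight Connectivity}\label{sec:connect}

If a clique has at least $t$ vertices, then all its $t$-subsets lie in one tight component of $\T_t(H)$. We say that the clique \emph{belongs} to this component. Two cliques with at least $t$ common vertices belong to the same component. Define the random clique
\[
\K(H):=\phi(I\cap W_0).
\]

\begin{lemma}[Connecting Lemma]\label{lem:connect}
There is a unique tight component $F(H)$ of $\T_t(H)$ such that, with probability at least $9/10$, the clique $\K(H)$ has at least $t+1$ vertices and belongs to $F(H)$.
\end{lemma}

\begin{proof}
Let $Q_i:=\phi(I\cap W_i)$ for $0\le i<2^J$. Let $W$ be an end frame. By Fact~\ref{fact:frames}(iii) and the rule for discarding, the course of the process on $W$ depends only on the variables $\phi(x)$, $\chi_x$ and $\theta_{xy}$ with $x,y\in W$. Every set of between $2$ and $k$ slots of $W$ is relevant, so the process follows the same rule on both end frames. As the end frames are disjoint, $Q_0$ and $Q_{2^J-1}$ are independent copies of $\K(H)$.

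Apply Lemma~\ref{lem:even} with $U=V(H)$ to each of the at most $2^{J+1}$ blocks. As $n$ is large, with probability at least $9/10$ the map $\phi$ is injective and every block has at least $(1-\zeta^{1/10})b\ge t/(J-1)$ selected slots. Then each clique $Q_i$ has at least $Jt/(J-1)\ge t+1$ vertices. By Fact~\ref{fact:frames}(i), consecutive cliques share at least $t$ vertices. So $Q_0$ and $Q_{2^J-1}$ belong to the same component.

For each tight component $F$, let $\nu_F$ be the probability that $\K(H)$ has at least $t+1$ vertices and belongs to $F$. We have shown that $\sum_F\nu_F^2\ge9/10$. Since $\sum_F\nu_F\le1$, exactly one $F$ has $\nu_F\ge9/10$.
\end{proof}

This defines $F(H)$, in a way that respects isomorphisms.

\section{Extension Lemma}\label{sec:extension}

The random clique may avoid a few exceptional vertices altogether. We now show that any prescribed small clique can be added to it, at the cost of deleting a small proportion of its vertices. Set $d:=\lceil t/M\rceil$.

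\begin{lemma}[Extension Lemma]\label{lem:extend}
Let $Q$ be a clique of $H$ with $|Q|\le d$. Let $U_1,\dots,U_M$ be disjoint sets of vertices, each of size at least $n/M-2$. Then there is a set $K\subseteq(U_1\cup\dots\cup U_M)\setminus Q$ such that $Q\cup K$ is a clique belonging to $F(H)$ and
\[
|K\cap(U_1\cup\dots\cup U_\ell)|\ge\ell d\qquad\text{for every }\ell\in[M].
\]
\end{lemma}

\begin{proof}
Note that $|U_\ell|\le2n/M$ for each $\ell$. Write $\K:=\K(H)$. By Lemmas~\ref{lem:good}, \ref{lem:even} and~\ref{lem:connect}, with probability at least $4/5$ all of the following hold:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\cE$ occurs, $\phi$ is injective, and the image of $\phi$ avoids $Q$;
\item $\K$ belongs to $F(H)$;
\item $|\K\cap U_\ell|\ge J(1/M-2/n-\zeta^{1/10})b\ge(1+1/J)d$ for every $\ell\in[M]$.
\end{enumerate}

Let $X_\ell$ count the triples $(T,S,x)$ such that $\emptyset\ne T\subseteq Q$, $x\in S\subseteq I\cap W_0$, $\phi(x)\in U_\ell$, and $T\cup\phi(S)$ is an obstacle of size $|T|+|S|$. Fix $T$, $S\subseteq W_0$ and $x$. By Fact~\ref{fact:dense}, the conditions on $\phi$ hold with probability at most $\eps$ if $|S|=1$, and at most $2\eps/M$ if $|S|\ge2$. Given $\phi$, the probability that $\cE$ occurs and $S\subseteq I$ is at most $2p^{|S|}$, by Lemma~\ref{lem:product}. Since $|T|+|S|\le k$ and $k\ge3$, we obtain
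\[
\E[X_\ell\one_\cE]=O\big(d^{k-1}t\eps+dt^{k-1}\eps/M\big)=O(d\log t/M).
\]
So $\E\big[\one_\cE\sum_{\ell\in[M]}X_\ell/\ell\big]=O(d\log t\log M/M)=o(d)$. By Markov's inequality we may fix an outcome in which (a)--(c) hold and $\sum_\ell X_\ell/\ell\le d/J$.

Form $K$ from $\K\cap(U_1\cup\dots\cup U_M)$ by deleting each vertex that lies in an obstacle contained in $Q\cup\K$. Every such obstacle meets both $Q$ and $\K$, because both are cliques. So $Q\cup K$ is a clique, and at most $X_1+\dots+X_\ell\le\ell d/J$ vertices were deleted from $U_1\cup\dots\cup U_\ell$. Together with~(c) this gives the stated inequalities. In particular $|K|\ge Md\ge t$, so $Q\cup K$ belongs to the same component as $\K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:component}]
Let $F(H)$ be the component given by Lemma~\ref{lem:connect}. Part~(i) is immediate from that lemma.

\medskip\noindent\emph{Part (ii).} Suppose that $F(H)$ has no perfect fractional matching, and let $g$ be given by Lemma~\ref{lem:farkas}. Identify $V(H)$ with $[n]$ so that $g$ is non-decreasing, and let $r_i:=\lfloor(i-1)n/t\rfloor+1$ for $i\in[t]$. Then
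\[
\frac nt\sum_{i\in[t]}g(r_i)\le\int_0^ng(\lfloor z\rfloor+1)\,\mathrm dz=\sum_{v\in[n]}g(v)<0 .
\]
For a contradiction it therefore suffices to find an edge $\{v_1,\dots,v_t\}$ of $F(H)$ with $v_i\le r_i$ for all~$i$.

We first choose a clique $Q=\{v_1,\dots,v_d\}$ greedily, starting with $v_1:=1$. Let $2\le i\le d$. By Fact~\ref{fact:dense}, the number of vertices that have already been chosen, or that complete an obstacle with some of $v_1,\dots,v_{i-1}$, is at most
\[
(i-1)+k(i-1)^{k-1}\eps n\le(i-1)(1+kd^{k-2}\eps n)\le(i-1)n/t<r_i .
\]
Here we used $d^{k-2}\eps t=O(\log t/M)=o(1)$. So we can choose $v_i\le r_i$.

Now apply Lemma~\ref{lem:extend}, with $U_\ell$ the set of integers in $((\ell-1)n/M,\ell n/M]$. Let $v_{d+1}<\dots<v_t$ be the smallest $t-d$ vertices of the resulting set $K$. Then $\{v_1,\dots,v_t\}$ is an edge of $F(H)$. For $d<i\le t$ let $\ell:=\lfloor(i-1)/d\rfloor$, so $\ell\in[M]$ and $i-d\le\ell d\le i-1$. Then
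\[
v_i\le\ell n/M\le\ell dn/t\le(i-1)n/t<r_i,
\]
as required.

\medskip\noindent\emph{Part (iii).} Let $Q\subseteq V_0$ be a face of $H$. Applying Lemma~\ref{lem:extend} with $U_1,\dots,U_M\subseteq V_0$ shows that $Q$ lies in an edge of $\T_t(H)[V_0]=\T_t(H')[V_0]$. So $Q$ is a face of $H'$. By symmetry, $H$ and $H'$ have the same faces within $V_0$, and hence the same obstacles within $V_0$. In particular, for $a,a'\in V_0$ the values of $\simil(a,a')$ in $H$ and in $H'$ differ by at most $k/n$.

Let $\iota\colon V(H)\to V(H')$ be the bijection that fixes each vertex of $V_0$. Run the process on $H$ using $(\phi,\chi,\theta)$, and on $H'$ using $(\iota\circ\phi,\chi,\theta)$. With probability at least
\[
1-\frac{N^*}n-\frac{k(N^*)^2}{\zeta\eps n}\ge\frac9{10},
\]
the image of $\phi$ lies in $V_0$ and the same pairs of slots clash in both runs. The two runs are then identical, so $\K(H)=\K(H')$. By Lemma~\ref{lem:connect}, with probability at least $7/10$ these cliques are equal and belong to both $F(H)$ and $F(H')$. Hence the two components share an edge.
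\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BLM} D.~Bandyopadhyay, A.~Lo and R.~Mycroft, Towards P\'osa's conjecture for $3$-graphs, arXiv:2603.28202 (2026).

\bibitem{BR} W.~Bedenknecht and C.~Reiher, Squares of Hamiltonian cycles in 3-uniform hypergraphs, \emph{Random Structures Algorithms} 56 (2020), 339--372.

\bibitem{BB} P.~Bennett and T.~Bohman, A note on the random greedy independent set algorithm, \emph{Random Structures Algorithms} 49 (2016), 479--502.

\bibitem{DHLP} M.~Delcourt, C.~Henderson, T.~Lesgourgues and L.~Postle, Hypergraph Hajnal--Szemer\'edi, arXiv:2611.26513 (2026).

\bibitem{DLMVY} A.~Dhawan, L.~Li, A.~Methuku, M.-Q.~Vo and K.~Yuan, Random independent sets in uncrowded hypergraphs, arXiv:2610.08707 (2026).

\bibitem{DMV} A.~Dhawan, A.~Methuku and M.-Q.~Vo, List coloring uncrowded hypergraphs at the shattering threshold, arXiv:2606.18048 (2026).

\bibitem{DW} A.~Dhawan and Y.~Wang, The low-degree hardness of finding large independent sets in sparse random hypergraphs, arXiv:2404.03842 (2024).

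\bibitem{GS} D.~Gamarnik and M.~Sudan, Limits of local algorithms over sparse random graphs, \emph{Ann. Probab.} 45 (2017), 2353--2376.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KM} P.~Keevash and R.~Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015), no.~1098.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998), 43--60.

\bibitem{LS} R.~Lang and N.~Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891 (2024).

\bibitem{LZ} A.~Lo and Y.~Zhao, Codegree Tur\'an density of complete $r$-uniform hypergraphs, \emph{SIAM J. Discrete Math.} 32 (2018), 1154--1158.

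\bibitem{MS} A.~Martinsson and R.~Steiner, Random independent sets in triangle-free graphs, \emph{Forum Math. Sigma} 13 (2025), e156.

\bibitem{MZ} R.~Mycroft and C.~Z\'arate-Guer\'en, Positive codegree thresholds for Hamilton cycles in hypergraphs, arXiv:2505.11400 (2025).

\bibitem{PSS} M.~Pavez-Sign\'e, N.~Sanhueza-Matamala and M.~Stein, Towards a hypergraph version of the P\'osa--Seymour conjecture, \emph{Adv. Comb.} (2023), Paper No.~3.

\bibitem{PQX} T.~Pham, L.~Quang-Ham and B.~Xue, General-position sets and linear hypergraphs, arXiv:2610.34254 (2026).

\bibitem{RV} M.~Rahman and B.~Vir\'ag, Local algorithms for independent sets are half-optimal, \emph{Ann. Probab.} 45 (2017), 1543--1577.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, An approximate Dirac-type theorem for $k$-uniform hypergraphs, \emph{Combinatorica} 28 (2008), 229--260.

\bibitem{Sid} A.~Sidorenko, Extremal problems on the hypercube and the codegree Tur\'an density of complete $r$-graphs, \emph{SIAM J. Discrete Math.} 32 (2018), 2667--2674.

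\bibitem{Wein} A.~S.~Wein, Optimal low-degree hardness of maximum independent set, \emph{Math. Stat. Learn.} 4 (2021), 221--251.

\bibitem{YZ} J.~Yu and J.~Zhang, On independent sets in uncrowded uniform hypergraphs, arXiv:2606.18171 (2026).

\end{thebibliography}
\end{document}
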